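# The Pólya–Schur classification beyond circular domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borcea and Brändén classified the linear operators that preserve non-vanishing on a product of half-planes, first in the Weyl algebra and then in general. We extend the classification, in any number of variables and any degree, to products of non-circular regions, including sectors and convex polygons. We also classify the operators that preserve polynomials with all zeros in a half-line, an interval or a double sector. The proofs rest on a trace lemma for star-shaped sets and a coincidence theorem for convex polygons.

## 1. Introduction

A polynomial is *stable* on a set if it has no zero there. It is *weakly stable* if it is stable or identically zero. A *domain* is a nonempty connected open set, and $H$ is the open upper half-plane.

### 1.1 Known results

Borcea and Brändén [1, Theorem 1.2] proved that a nonzero element $T=\sum a_{\alpha\beta}y^\alpha\partial^\beta$ of the Weyl algebra preserves weak stability on $H^r$ if and only if
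$$e^{w\cdot y}\,T[e^{-w\cdot y}]=\sum a_{\alpha\beta}\,y^\alpha(-w)^\beta$$
is stable on $H^{2r}$. The strongest later classifications for polynomials that I know of are these.

- Borcea and Brändén treated all linear operators, for circular domains and their boundaries in one variable [2] and for products of open circular domains [3]. Melamud [4] treated zeros in an open circular domain.
- Brändén and Chasse [5] treated zeros in a strip, in one variable, by reduction to half-planes. They list convex sectors and double sectors as open.
- Leake [6] treated half-lines and intervals for those operators that also preserve real-rootedness. He records the general problem, posed in [2], as open.

### 1.2 Notation

Let $V_n$ be the space of complex polynomials in one variable of degree at most $n$. A nonzero $p\in V_n$ has $n$ zeros on the Riemann sphere $\hat{\mathbb C}$, of which $n-\deg p$ are at $\infty$. Let $\pi_n(S)$ be the set of nonzero $p\in V_n$ with all $n$ zeros in $S$. Each Möbius transformation induces a linear automorphism of $V_n$ that moves the zeros accordingly.

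For $\kappa\in\mathbb Z_{>0}^d$, let $V_\kappa$ be the space of polynomials of degree at most $\kappa_j$ in $x_j$. Evaluation at $x_j=\infty$ means taking the coefficient of $x_j^{\kappa_j}$. For $\mathbf S=(S_1,\dots,S_d)$ put
$$\pi_\kappa(\mathbf S)=\Big\{f\in V_\kappa:\ f\text{ has no zero in }\prod_j(\hat{\mathbb C}\setminus S_j)\Big\}.$$
If every $S_j$ contains $\infty$, this is ordinary stability on $\prod_j(\mathbb C\setminus S_j)$. We write $\mathbf S^\circ$ for the tuple of interiors.

Let $\Omega\subset\mathbb C^m$ be any domain. A linear map $T:V_\kappa\to\mathbb C[z_1,\dots,z_m]$ is an *$(\mathbf S,\Omega)$-preserver* if $Tf$ is weakly stable on $\Omega$ for every $f\in\pi_\kappa(\mathbf S)$. Unbounded degrees are handled by letting $\kappa$ vary, and a disconnected target by treating each component.

For the sets considered below, $\pi_\kappa(\mathbf S)$ spans $V_\kappa$. So an operator of rank one is a preserver exactly when its range is spanned by a stable polynomial.

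Call $S\subset\hat{\mathbb C}$ *starlike* if some Möbius transformation maps it onto a nonempty compact set $K\subset\mathbb C$ with $tK\subset K^\circ$ for $0\le t<1$. We call $K$ a *normal position* of $S$. The following sets are starlike:

- closed circular domains;
- compact convex sets with nonempty interior;
- complements of bounded convex domains;
- closed sectors, with $\infty$ adjoined, of any opening in $(0,2\pi)$.

For the last case, the map $(x-1)/(x+1)$ takes $\{|\arg x|\le\theta\}$ to the intersection or union of two closed discs with $0$ in their interiors.

### 1.3 New results

**Theorem A.** *Let $S_1,\dots,S_d$ be starlike, and let $T:V_\kappa\to\mathbb C[z_1,\dots,z_m]$ have rank at least two. Then $T$ is an $(\mathbf S,\Omega)$-preserver if and only if $T[p_1(x_1)\cdots p_d(x_d)]$ is stable on $\Omega$ for all $p_j\in\pi_{\kappa_j}(S_j^\circ)$.*

For circular $S_j$, the Grace–Walsh–Szegő theorem turns this into the symbol criterion of [3]. For a convex $N$-gon we show that it suffices to use $p_j$ with at most $N+2$ distinct zeros, whatever the degree (Corollary 10).

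For sectors there are explicit symbols. In Theorems B and C, $\Gamma_j$ is an open sector with vertex $0$ and opening in $(0,\pi]$, and $S_j$ is the closure of $-\Gamma_j$ in $\hat{\mathbb C}$. Put $\Gamma=\prod_j\Gamma_j$ and $\mathbf 1=(1,\dots,1)$. An operator is *real* if it maps real polynomials to real polynomials.

**Theorem B.** *Let $T:V_\kappa\to\mathbb C[z_1,\dots,z_m]$ have rank at least two.*

*(a) $T$ is an $(\mathbf S,\Omega)$-preserver if and only if the polynomials*
$$T[x^\alpha(x+u)^\beta(x+v)^{\mathbf 1}],\qquad \alpha+\beta+\mathbf 1\le\kappa,$$
*are weakly stable in $(z,u,v)$ on $\Omega\times\Gamma\times\Gamma$.*

*(b) Suppose that $T$ is real, that each $\Gamma_j$ is bisected by the positive axis, and that $\overline\Omega$ contains a nonempty open subset of $\mathbb R^m$. Then $T$ is an $(\mathbf S,\Omega)$-preserver if and only if the polynomials*
$$T[x^\alpha(x+u)^\beta],\qquad \alpha+\beta\le\kappa,$$
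*are weakly stable on $\Omega\times\Gamma$.*

**Theorem C.** *Let $T\ne0$ belong to the Weyl algebra in $x_1,\dots,x_d,y_1,\dots,y_r$, where $d,r\ge0$ and $d+r\ge1$. Let $\Omega=\prod_j(\mathbb C\setminus S_j)\times H^r$. Then $T$ preserves weak stability on $\Omega$ if and only if the polynomials*
$$e^{w\cdot y}\,T\big[x^\alpha(x+u)^\beta(x+v)^{\mathbf 1}e^{-w\cdot y}\big],\qquad \alpha,\beta\in\mathbb Z_{\ge0}^d,$$
*are weakly stable in $(x,y,u,v,w)$ on $\Omega\times\Gamma\times\Gamma\times H^r$. If $T$ is real and each $\Gamma_j$ is bisected by the positive axis, the factor $(x+v)^{\mathbf 1}$ may be omitted.*

The case $d=0$ of Theorem C is exactly [1, Theorem 1.2].

For $E\subset\mathbb R$, call a polynomial *$E$-rooted* if it is zero or has all its finite zeros in $E$.

**Theorem D.** *Let $E\subsetneq\mathbb R$ be closed, and let $T:\mathbb C[x]\to\mathbb C[z]$ be any linear map.*

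*(a) $T$ maps all $(-\infty,0]$-rooted polynomials to $E$-rooted polynomials if and only if $T[x^i(x+s)^k]$ is $E$-rooted for all $i,k\ge0$ and $s>0$.*

*(b) For $a<b$, $T$ maps all $[a,b]$-rooted polynomials to $E$-rooted polynomials if and only if $T[(x-a)^i(x-b)^j(x-s)^k]$ is $E$-rooted for all $i,j,k\ge0$ and $a<s<b$.*

*Both statements also hold with all degrees bounded by a fixed $n$.*

Section 7 shows that Theorem D covers differential operators outside the scope of [1] and [6]. It also shows that the extra factors in the test polynomials cannot be dropped in general. Theorems A–C concern the action on complex polynomials. The problem of preserving only the real polynomials with zeros in a sector is not treated here.

**Tools and credit.** We use the Gauss–Lucas theorem and the Brouwer degree. We also use Hurwitz's theorem: a locally uniform limit of zero-free holomorphic functions on a domain is zero-free or identically zero.

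Lemma 1 is a higher-degree analogue of the Asano–Ruelle contraction lemma [7]. The rank argument in Theorem A comes from [2, 3]. The extremal choice in Lemma 3 is modelled on the study of linear slices in [8, 9]. Lemma 4 is a form of the zero exclusion principle of control theory, as in the edge theorem [10].

## 2. The trace lemma and Theorem A

**Lemma 1.** *Let $S$ be starlike and $n\ge1$. If a linear map $A:V_n\to V_n$ sends $\pi_n(S)$ into $\pi_n(S^\circ)$, then $\operatorname{tr}A\ne0$.*

*Proof.* After conjugating $A$, we may assume that $S$ is in normal position. Let $\ell(p)$ be the coefficient of $x^n$ in $Ap$. It is nonzero for $p\in\pi_n(S)$. Put
$$(A_tp)(x)=t^n(Ap)(x/t)\quad(0<t\le1),\qquad A_0p=\ell(p)x^n.$$
This is a continuous family, and every $A_t$ sends $\pi_n(S)$ into $\pi_n(S^\circ)$.

Fix $b\in\partial S$. For a monic polynomial $G$ of degree $n$, put
$$F=(x-b)G,\qquad K_\zeta(x)=\frac{F(x)-F(\zeta)}{x-\zeta}\in V_n,\qquad W_{t,G}(\zeta)=(A_tK_\zeta)(\zeta).$$
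Let $\Phi_t(G)\in V_{n-1}$ be the remainder of the polynomial $W_{t,G}$ on division by $G$. In terms of coefficients, $\Phi_t$ is a polynomial map $\mathbb C^n\to\mathbb C^n$ that depends continuously on $t$. If $G(a)=0$, then
$$\Phi_t(G)(a)=A_t\Big[\frac{F}{x-a}\Big](a).\tag{1}$$

Let $U$ be the bounded open set of monic $G$ with all zeros in $S^\circ$. If $G\in\partial U$, then all zeros of $G$ lie in $S$ and some zero $a$ lies in $\partial S$. Since $F/(x-a)\in\pi_n(S)$, the right side of (1) is nonzero. So no $\Phi_t$ vanishes on $\partial U$.

For $t=0$ we have $W_{0,G}(\zeta)=\ell(K_\zeta)\zeta^n$, so $\Phi_0(x^n)=0$. Conversely, if $G\in U$ and $\Phi_0(G)=0$, then (1) shows that every zero of $G$ is $0$. Thus $x^n$ is the only zero of $\Phi_0$ in $U$.

An isolated zero of a holomorphic map $\mathbb C^n\to\mathbb C^n$ has positive local degree. By homotopy invariance of the degree, $\Phi_1$ has a zero $G_*\in U$. That is, $G_*$ divides $W_{1,G_*}$.

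Now suppose that $G$ is such that $F$ has simple zeros $a_0,\dots,a_n$. The polynomials $F/(x-a_k)$ form a basis of $V_n$, with dual basis $p\mapsto p(a_k)/F'(a_k)$. Hence
$$\operatorname{tr}A=\sum_{k}\frac{W_{1,G}(a_k)}{F'(a_k)}=\frac1{2\pi \mathrm i}\oint\frac{W_{1,G}(\zeta)}{(\zeta-b)G(\zeta)}\,d\zeta,$$
where the integral is over a large circle. By continuity the integral formula holds for every monic $G$. For $G=G_*$ the only possible pole is $b$, and $K_b=G_*$. Therefore
$$\operatorname{tr}A=\frac{(AG_*)(b)}{G_*(b)}\ne0.\qquad\square$$

We need two facts about starlike $S_1,\dots,S_d$.

- The set $\pi_\kappa(\mathbf S^\circ)$ is open in $V_\kappa$, because $\prod_j(\hat{\mathbb C}\setminus S_j^\circ)$ is compact.
- There are linear maps $M_t$ on $V_\kappa$, for $0<t<1$, that send $\pi_\kappa(\mathbf S)$ into $\pi_\kappa(\mathbf S^\circ)$ and tend to the identity as $t\to1$. In normal position, take $M_tf(x)=f(x/t)$.

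**Proposition 2.** *Let $S_1,\dots,S_d$ be starlike. Suppose that a linear functional $L$ on $V_\kappa$ is nonzero at every product $p_1(x_1)\cdots p_d(x_d)$ with $p_j\in\pi_{\kappa_j}(S_j^\circ)$. Then $L(f)\ne0$ for every $f\in\pi_\kappa(\mathbf S^\circ)$.*

*Proof.* We induct on $d$, the case $d=1$ being trivial. Put $S_1$ in normal position and write $x'=(x_2,\dots,x_d)$.

By openness, $f(tx_1,x')\in\pi_\kappa(\mathbf S^\circ)$ for some $t\in(0,1)$. The set $K=tS_1$ is starlike and lies in $S_1^\circ$. For each $\zeta\in\hat{\mathbb C}\setminus K^\circ$, the polynomial $f(\zeta,x')$ has no zero in $\prod_{j\ge2}(\hat{\mathbb C}\setminus S_j^\circ)$.

Write $f=\sum_kx_1^kf_k(x')$, and define $A:V_{\kappa_1}\to V_{\kappa_1}$ by
$$(Ap)(\zeta)=L\big(p(x_1)f(\zeta,x')\big)=\sum_kL(pf_k)\,\zeta^k.$$
Let $p\in\pi_{\kappa_1}(K)$. The induction hypothesis applies to $g\mapsto L(p(x_1)g(x'))$ and gives $(Ap)(\zeta)\ne0$ for $\zeta\in\hat{\mathbb C}\setminus K^\circ$. So Lemma 1 applies to $A$, and
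$$L(f)=\sum_kL(x_1^kf_k)=\operatorname{tr}A\ne0.\qquad\square$$

**Proof of Theorem A.** Assume the condition on products, and let $f\in\pi_\kappa(\mathbf S)$. Apply Proposition 2 to the functionals $g\mapsto(Tg)(z)$ for $z\in\Omega$. It shows that $TM_tf$ is stable on $\Omega$. Letting $t\to1$, we see by Hurwitz's theorem that $Tf$ is weakly stable.

Conversely, let $T$ be a preserver, and suppose that $Tf$ is not stable for one of the products $f$. Then $Tf=0$. Since $f$ lies in the open set $\pi_\kappa(\mathbf S^\circ)$, the polynomial $\varepsilon Tg=T(f+\varepsilon g)$ is weakly stable for every $g$ and all small $\varepsilon$. Evaluation at a point of $\Omega$ is therefore injective on the range of $T$. This contradicts the rank assumption. $\square$

## 3. A coincidence theorem for polygons

In this section $S$ is one of the following:

- a compact convex polygon with nonempty interior;
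- a closed sector with vertex $0$ and opening in $(0,\pi)$, with $\infty$ adjoined;
- the ray $[-\infty,0]$.

The *corners* of $S$ are its vertices in the first case, and $0$ and $\infty$ in the other two. A member of $\pi_n(S)$ is *elementary* if it has at most one distinct zero that is not a corner.

Let $X$ be the compact space of members of $\pi_n(S)$ modulo nonzero scalars. We do not distinguish a polynomial from its class.

**Lemma 3.** *Let $L$ be a linear functional on $V_n$. Let $Z$ be a nonempty, relatively open and closed subset of $\{f\in X:L(f)=0\}$ that contains no elementary polynomial. Then some $f\in Z$ has the following form.*

*(i) If $S$ has interior, then $f=(x-a)g$ with $a\in S^\circ$ and $L(g)\ne0$.*

*(ii) If $S$ is the ray, then $f=(x-a)(x-b)h$, where $a\ne b$ are negative and $L(h),L(xh)$ are linearly independent over $\mathbb R$.*

*In both cases, every functional close enough to $L$ has a zero in $X$ in any prescribed neighbourhood of $f$.*

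*Proof.* The members of $Z$ with the largest number of zeros at corners, counted with multiplicity, form a compact set. On this set the sum of $|a|^2$ over the non-corner zeros $a$ is continuous. Choose $f$ in the set that maximizes this sum.

Write $f=(x-a)(x-b)h$ with distinct non-corners $a,b$, and put
$$\varphi(s,t)=L\big((x-s)(x-t)h\big)=\alpha-\beta(s+t)+\gamma st.$$
Since $Z$ is relatively open,
$$(a,b)\text{ is a local maximum of }|s|^2+|t|^2\text{ on }\{\varphi=0\}\cap S^2.\tag{2}$$

If $\varphi_s(a,b)=0$, then $\varphi(s,b)=0$ for all $s$. This contradicts (2), because $a$ is the midpoint of a segment in $S$. Likewise $\varphi_t(a,b)\ne0$.

On $\{\varphi=0\}$ we have $\varphi_s\varphi_t=\beta^2-\alpha\gamma$. So both partial derivatives are nonzero on this set, and the set is the graph of a Möbius involution $\sigma$ that exchanges $a$ and $b$.

Note that $\varphi_s(s,t)=-L((x-t)h)$. Hence (i) holds if $a$ or $b$ lies in $S^\circ$. It also holds if there are points $s\in S^\circ$ arbitrarily close to $a$ with $\sigma(s)\in S$. Two cases remain.

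*Case 1: $a$ and $b$ lie on different edges.* Let $P$ and $Q$ be the open half-planes that contain $S^\circ$ and are bounded by the lines of the edges through $a$ and $b$, respectively. Convexity gives $a\in\partial P\cap Q$ and $b\in\partial Q\cap P$.

So the open circular domains $P$ and $\sigma(Q)$ both contain $b$, and both have $a$ on their boundary. When $a$ is sent to $\infty$, they become open half-planes with nonempty, hence unbounded, intersection. Thus there are points $s\in P$ arbitrarily close to $a$ with $\sigma(s)\in Q$. For $s$ close enough to $a$, both $s$ and $\sigma(s)$ lie in $S^\circ$. This proves (i).

*Case 2: $a$ and $b$ lie on the same edge, or $S$ is the ray.* Parametrize the line through them as $c+\xi\omega$, where $\xi\in\mathbb R$, $|\omega|=1$, and $c$ is the point of the line nearest $0$. For $s=c+\xi\omega$ and $t=c+\xi'\omega$, put $e_1=\xi+\xi'$ and $e_2=\xi\xi'$. These are local coordinates near $(a,b)$, because $a\ne b$.

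In these coordinates $\varphi$ is a real affine map $\mathbb R^2\to\mathbb C$, and
$$|s|^2+|t|^2=2|c|^2+e_1^2-2e_2.$$
This function has no local maximum along any line. By (2), the affine map is therefore bijective. For the ray this is (ii).

If $S$ has interior, bijectivity says that $\varphi_s(a,b)$ and $\varphi_t(a,b)$ are linearly independent over $\mathbb R$. So $\sigma'(a)\notin\mathbb R$, and there is a direction $\delta$ such that both $\delta$ and $\sigma'(a)\delta$ point strictly to the inner side of the edge. Taking $s=a+\varepsilon\delta$ with small $\varepsilon>0$ proves (i).

For the last assertion, let $\tilde L$ be close to $L$. In case (i), replace $a$ by $\tilde L(xg)/\tilde L(g)$. In case (ii), solve $\tilde L((x^2+px+q)h)=0$ for real $p,q$. The new quadratic factor still has two distinct negative zeros. $\square$

**Lemma 4.** *Let $L_\lambda$ be functionals on $V_n$ that depend continuously on $\lambda$ in a connected metric space $\Lambda$. Let $N\subset X$ be closed, and put*
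$$Z_\lambda=\{f\in X\setminus N:L_\lambda(f)=0\}.$$
*Suppose that no $Z_\lambda$ contains an elementary polynomial, and that $\{(\lambda,f):f\in Z_\lambda\}$ is closed in $\Lambda\times X$. If one $Z_\lambda$ is empty, then all are.*

*Proof.* The set $\{\lambda:Z_\lambda\ne\emptyset\}$ is closed because $X$ is compact. It is open by Lemma 3. $\square$

**Theorem 5.** *Let $S$ be a compact convex polygon with nonempty interior, and let $n\ge1$. If a linear functional $L$ vanishes at some member of $\pi_n(S)$, then it vanishes at one of the form $q(x)(x-u)^k(x-v)$, where $u,v\in S$ and all zeros of $q$ are vertices of $S$.*

*Proof.* We induct on $n$, the case $n=1$ being trivial. Suppose that $L$ vanishes at no polynomial of this form. For $v\in S$, define $L_v(g)=L((x-v)g)$ on $V_{n-1}$. No $L_v$ vanishes at an elementary polynomial.

If $v$ is a vertex, the induction hypothesis shows that $L_v$ has no zero in $\pi_{n-1}(S)$. By Lemma 4, with $\Lambda=S$ and $N=\emptyset$, the same holds for every $v\in S$. So $L$ has no zero in $\pi_n(S)$. $\square$

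## 4. Sectors

An operator may annihilate a block of consecutive monomials. We must separate the zeros caused by this from all other zeros.

In Lemmas 6–8, $\Gamma$ is either the sector $\{|\arg w|<\theta\}$ with $0<\theta\le\pi/2$, or the ray $(0,\infty)$. We consider angles $\tau\ge0$ for which
$$C_\tau=\{w\ne0:|\arg w|\le\tau\}$$
lies in $\Gamma$. Let $X_\tau$ be the space $X$ of Section 3 for the set $-C_\tau\cup\{0,\infty\}$.

**Lemma 6.** *Let $f=\sum f_lx^l\in X_\tau$ have order $r$ at $0$ and degree $s$. Then:*

- *$f_l\ne0$ for $r\le l\le s$;*
- *$f_l/f_{l+1}\in C_\tau$ for $r\le l<s$;*
- *$|f_lf_{l+2}|\le\sec^2\tau\,|f_{l+1}|^2$ for all $l$.*

*Proof.* We may assume $r=0$. The set $C_\tau$ is convex and closed under inversion. For $l<s$, the Gauss–Lucas theorem therefore gives $f^{(l)}=c\prod_k(1+b_kx)$ with $c\ne0$ and $b_k\in C_\tau$. Hence $f_l\neq0$ and $(l+1)f_{l+1}/f_l=\sum b_k\in C_\tau$. Also
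$$(l+1)(l+2)\,|f_{l+2}/f_l|\le\Big(\sum|b_k|\Big)^2\le\sec^2\tau\,\Big|\sum b_k\Big|^2.$$
The three assertions follow. $\square$

The *support* of a functional $L$ on $V_n$ is $J=\{l:L(x^l)\ne0\}$. Put
$$N_J=\{f\in X_\tau:f_l=0\text{ for all }l\in J\},\qquad Z_\tau(L)=\{f\in X_\tau\setminus N_J:L(f)=0\}.$$

Call $L$ *admissible* if each polynomial $u\mapsto L(x^i(x+u)^k)$ with $i+k\le n$ is weakly stable on $\Gamma$. In that case $Z_\tau(L)$ contains no elementary polynomial.

Call $L$ *good* if every $Z_\tau(L)$ is empty. By Lemma 6, a nonzero good functional does not vanish at $\prod_{l=1}^n(x+a_l)$ for any $a\in\Gamma^n$.

**Lemma 7.** *Fix $\tau$. Let $(L_\lambda)$ be a continuous family of admissible functionals with a common support $J$, indexed by a connected metric space. Then each $Z_\tau(L_\lambda)$ is compact. If one of these sets is empty, then all are.*

*Proof.* By Lemma 4, it suffices to show that $\{(\lambda,f):f\in Z_\tau(L_\lambda)\}$ is closed. If it is not, there are $\lambda_\nu\to\lambda$ and polynomials $f^\nu\in Z_\tau(L_{\lambda_\nu})$ converging to some $f\in N_J$.

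Let $r$ and $s$ be the order and degree of $f$. Then $[r,s]\cap J=\emptyset$. The ratios $f^\nu_{r-1}/f^\nu_r$ and $f^\nu_{s+1}/f^\nu_s$ tend to $0$. By Lemma 6 there are $\varepsilon_\nu\to0$ with
$$|f^\nu_{l-1}|\le\varepsilon_\nu|f^\nu_l|\quad(l\le r),\qquad|f^\nu_{l+1}|\le\varepsilon_\nu|f^\nu_l|\quad(l\ge s).\tag{3}$$

Normalize the nonzero vectors $(f^\nu_l)_{l\in J}$ to have length one, and pass to a subsequence converging to a vector $\xi$. By (3), $\xi$ can be nonzero in only two positions: the largest $i\in J$ below $r$, and the smallest $j\in J$ above $s$.

Put $c_l=L_\lambda(x^l)$. Then $\sum_{l\in J}c_l\xi_l=0$, and $c_l\ne0$ for $l\in J$. So both $i$ and $j$ exist, and $\xi_i\xi_j\ne0$.

By Lemma 6, for large $\nu$ the ratio $f_i^\nu/f_j^\nu$ is a product of $j-i$ elements of $C_\tau$. It is therefore the $(j-i)$th power of an element of $C_\tau$. In the limit, $\xi_i/\xi_j=u^{j-i}$ for some $u\in C_\tau$. Hence
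$$L_\lambda\big(x^i(x+u)^{j-i}\big)=c_iu^{j-i}+c_j=0,$$
which contradicts admissibility. $\square$

**Lemma 8.** *A functional $L$ on $V_n$ is good under either of the following hypotheses.*

*(a) Each polynomial $(u,v)\mapsto L(x^i(x+u)^k(x+v))$ with $i+k<n$ is weakly stable on $\Gamma^2$.*

*(b) $L$ is admissible and every $L(x^l)$ is real.*

*Proof.* Put $c_l=L(x^l)$.

(a) We induct on $n$, the case $n=0$ being trivial. Fix $\tau$. Setting $v=u$ shows that $L$ is admissible, so $Z=Z_\tau(L)$ is compact by Lemma 7.

By induction, the functionals $g\mapsto L(g)$ and $g\mapsto L(xg)$ on $V_{n-1}$ are good. So no member of $Z$ has a zero at $\infty$ or at $0$. By compactness, there is a small $v_0>0$ such that no member of $Z$ vanishes at $-v_0$.

For $v\in C_\tau$, define $L_v(g)=L((x+v)g)$ on $V_{n-1}$. Each $L_v$ is admissible. The hypothesis with $k=0$ shows that $L_v(x^l)=c_{l+1}+vc_l$ vanishes only when $c_l=c_{l+1}=0$. So the $L_v$ have a common support. Together with Lemma 6, this description of the support gives
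$$g\in Z_\tau(L_v)\iff(x+v)g\in Z.$$
Thus $Z_\tau(L_{v_0})$ is empty. By Lemma 7 every $Z_\tau(L_v)$ is empty, and hence so is $Z$.

(b) If $i<j$ are consecutive elements of the support, then $c_iu^{j-i}+c_j\ne0$ for all $u>0$. So all nonzero $c_l$ have the same sign, and $Z_0(L)$ is empty.

Suppose that some $Z_\tau(L)$ is nonempty. These sets are compact and increase with $\tau$, and $Z_\tau(L)=\bigcap_{\tau'>\tau}Z_{\tau'}(L)$. So there is a least $\tau$ with $Z_\tau(L)\ne\emptyset$, and it is positive.

Lemma 3(i) gives $(x-a)g\in Z_\tau(L)$ with $a$ in the interior of $-C_\tau$ and $L(g)\ne0$. Move the non-corner zeros of $g$ slightly into the interior of $-C_\tau$, obtaining $\tilde g$. Put $\tilde a=L(x\tilde g)/L(\tilde g)$, which is close to $a$. Then $(x-\tilde a)\tilde g\in Z_{\tau'}(L)$ for some $\tau'<\tau$, a contradiction. $\square$

We return to the notation of Theorem B. Put
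$$\mathcal P_T(z,a)=T\Big[\prod_{j=1}^d\prod_{l=1}^{\kappa_j}(x_j+a_{jl})\Big](z).$$

**Proposition 9.** *Let $T$ have any rank. Suppose that it satisfies the symbol condition of Theorem B(a), or the additional hypotheses and the symbol condition of Theorem B(b). Then $\mathcal P_T$ is weakly stable on $\Omega\times\prod_j\Gamma_j^{\kappa_j}$. If $T\ne0$, it is stable there.*

*Proof.* The products in the definition of $\mathcal P_T$ span $V_\kappa$, so the second assertion follows from the first.

First let $d=1$ and $T\ne0$. Put $L_z(p)=(Tp)(z)$. It suffices to show that $L_z$ is nonzero and good for every $z\in\Omega$.

In case (a), rotate $x$ so that $\Gamma$ is bisected by the positive axis. Each $L_z$ is good by Lemma 8(a). Some symbol $T[x^i(x+v)]$ is nonzero and hence stable, so $L_z\ne0$.

In case (b), choose $z_0\in\overline\Omega\cap\mathbb R^m$ at which none of the nonzero polynomials $T[x^l]$ vanishes. The set $\Lambda=\Omega\cup\{z_0\}$ is connected. The functionals $L_z$, for $z\in\Lambda$, have the common nonempty support $\{l:T[x^l]\ne0\}$. They are admissible, by hypothesis for $z\in\Omega$ and by Hurwitz's theorem for $z_0$. Lemma 8(b) shows that $L_{z_0}$ is good. By Lemma 7, every $L_z$ is good.

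For general $d$, replace the test factor in $x_j$ by $\prod_l(x_j+a_{jl})$, for one $j$ at a time. At step $j$, fix the exponents in the variables not yet treated. Apply the case $d=1$ to the resulting operator in $x_j$, counting the parameters of all other variables among the target variables. The new target is the product of $\Omega$ with several sectors, so it is a domain. In case (b) the operator is still real, and the closure of the new target still contains a real open set. $\square$

**Proof of Theorem B.** By Theorem A, $T$ is a preserver if and only if $\mathcal P_T$ is stable on $\Omega\times\prod_j\Gamma_j^{\kappa_j}$. So Proposition 9 gives sufficiency.

Conversely, each symbol is obtained from $\mathcal P_T$ as follows. Let some $a_{jl}$ tend to $0$. Divide by some others and let them tend to $\infty$. Set the rest equal to $u_j$ or $v_j$. By Hurwitz's theorem the result is weakly stable. $\square$

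## 5. The Weyl algebra

We use the Lieb–Sokal lemma [11, Proposition 2.2] in the following form, as in [1]. If $\sum_kQ_k(\eta,z)w^k$ is weakly stable on a product of copies of $H$, then so is $\sum_k(-\partial/\partial\eta)^kQ_k(\eta,z)$.

**Proof of Theorem C.** *Necessity.* The operator $T$ has infinite rank. Otherwise $\partial^NT=0$ for a partial derivative $\partial$ and large $N$, whereas the Weyl algebra has no zero divisors.

So Theorem A applies for all large degree bounds, with the sector $H$ assigned to each $y_j$. The specialization in the proof of Theorem B shows that
$$T\Big[x^\alpha(x+u)^\beta(x+v)^{\mathbf 1}\prod_j(y_j+b_j)^N\Big]$$
is weakly stable on $\Omega\times\Gamma\times\Gamma\times H^r$. The same holds without the factor $(x+v)^{\mathbf 1}$.

Put $b_j=-N/w_j$, which lies in $H$ when $w_j$ does. Divide by $\prod_jb_j^N$ and let $N\to\infty$. The products $\prod_j(1-w_jy_j/N)^N$ converge locally uniformly, with all derivatives, to $e^{-w\cdot y}$. Hurwitz's theorem gives the stated condition.

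*Sufficiency.* Write $T=\sum a_{\gamma\delta}(x,y)\,\partial_x^\gamma\partial_y^\delta$. For $p\in V_\kappa$, a polynomial in $x$ alone, put
$$\hat Tp=e^{w\cdot y}\,T[p(x)e^{-w\cdot y}]=\sum a_{\gamma\delta}(x,y)(-w)^\delta\,\partial_x^\gamma p.$$
Let $f(x,y)$ be stable on $\Omega$. Choose $\kappa$ large enough that $\hat T\ne0$ and that $\kappa$ bounds the degrees of $f$ in $x$.

By Propositions 9 and 2, $\hat Tg$ is stable on $\Omega\times H^r$ for every $g\in\pi_\kappa(\mathbf S^\circ)$. In the real case, this uses that $\hat T$ is real and that the closure of $\Omega\times H^r$ contains $(0,\infty)^d\times\mathbb R^{2r}$. For $d=0$ it is simply the hypothesis.

Let $f_t=M_tf$, with $M_t$ acting on the $x$ variables. For $\eta\in H^r$ we have $f_t(\cdot,\eta)\in\pi_\kappa(\mathbf S^\circ)$. Hence
$$\sum a_{\gamma\delta}(x,y)(-w)^\delta\,\partial_x^\gamma f_t(x,\eta)$$
is stable on $\Omega\times H^r\times H^r$.

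The set $\Omega$ is a union of products of open half-planes. On each such product, rotate the $x$ variables and apply the Lieb–Sokal lemma to every pair $(w_j,\eta_j)$. It follows that
$$\sum a_{\gamma\delta}(x,y)\,\partial_\eta^\delta\partial_x^\gamma f_t(x,\eta)$$
is weakly stable on $\Omega\times H^r$. Setting $\eta=y$ shows that $Tf_t$ is weakly stable on $\Omega$. Now let $t\to1$. $\square$

## 6. Half-lines and intervals

**Proof of Theorem D.** Necessity is clear. For sufficiency, fix $n$. A Möbius change of the source variable takes $\pi_n([a,b])$ to $\pi_n([-\infty,0])$ and matches their elementary polynomials. So it suffices to prove (a) on $V_n$.

Choose $z_0\in\mathbb R\setminus E$. The set $\Omega=\mathbb C\setminus E$ is a domain. Put $c_l=T[x^l](z_0)$ and $J=\{l:c_l\ne0\}$. For $l\notin J$ we have $T[x^l]=0$. For $l\in J$ we have $T[x^l]=c_lB_l$, where $B_l$ is real and $E$-rooted, and $B_l(z_0)=1$.

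*Case 1: all $c_l$ with $l\in J$ have the same argument.* We may assume that they are positive. The functionals $L_z(p)=(Tp)(z)$, for $z\in\Omega$, have the common support $J$.

If $[i,i+k]$ misses $J$, then $T[x^i(x+s)^k]=0$ for all $s$. Otherwise, for every $s>0$, this polynomial is positive at $z_0$ and is therefore stable on $\Omega$. So each $L_z$ is admissible for $\Gamma=(0,\infty)$.

By Lemma 8(b), $L_{z_0}$ is good. By Lemma 7, every $L_z$ is good. Thus, for $f\in\pi_n([-\infty,0])$, either $f\in N_J$ and $Tf=0$, or $Tf$ has no zero in $\Omega$.

*Case 2: the arguments are not all equal.* Call an integer interval $[i,j]$ *mixed* if the $c_l$ with $l\in J\cap[i,j]$ do not all have the same argument. We claim that all the $B_l$ with $l$ in a mixed interval coincide. Applied to $[0,n]$, this shows that the range of $T$ is spanned by one $E$-rooted polynomial, which finishes the proof.

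We induct on $j-i$, and may assume $i,j\in J$. If $J\cap[i,j]$ has at least three elements, then $[i,j-1]$ or $[i+1,j]$ is mixed. By the symmetry $p\mapsto x^np(1/x)$, we may assume that the first one is. So the $B_l$ with $l\in J\cap[i,j-1]$ all equal one polynomial $B$. This also holds, trivially, when $J\cap[i,j]=\{i,j\}$.

Let $k$ be the largest index in $J\cap[i,j-1]$ with $c_k/c_j\notin(0,\infty)$. Then
$$T[x^k(x+s)^{j-k}]=c_j\big(\rho(s)B+B_j\big),\qquad\rho(s)=\sum_{l=k}^{j-1}\binom{j-k}{l-k}\frac{c_l}{c_j}\,s^{j-l}.$$
Here $\rho(0)=0$, the leading coefficient of $\rho$ is $c_k/c_j$, and its other coefficients are nonnegative.

If $c_k/c_j<0$, then $\rho(s)=-1$ for some $s>0$. So $B_j-B$ is $E$-rooted and vanishes at $z_0$, which forces $B_j=B$.

If $c_k/c_j\notin\mathbb R$, then $\rho(1)\notin\mathbb R$. The $E$-rooted polynomial $\rho(1)B+B_j$ is a scalar multiple of a real polynomial. Its real and imaginary parts are therefore linearly dependent, and hence so are $B$ and $B_j$. Evaluating at $z_0$ gives $B_j=B$. $\square$

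## 7. Further regions and examples

The Grace–Walsh–Szegő theorem [12] can be stated as follows. If $C$ is a circular domain and a functional vanishes somewhere on $\pi_n(C)$, then it vanishes at a member of $\pi_n(C)$ whose zeros all coincide.

**Corollary 10.** *In Theorem A it suffices to use polynomials $p_j\in\pi_{\kappa_j}(S_j^\circ)$ with at most*

- *one distinct zero, if $S_j$ is a closed circular domain;*
- *two distinct zeros, if $S_j$ is the complement of an open sector of opening less than $\pi$;*
- *$N+2$ distinct zeros, if $S_j$ is a compact convex $N$-gon.*

*Proof.* Suppose that $T[p_1\cdots p_d](z)=0$. We replace the $p_j$ one at a time, keeping this equation.

In the first case, apply the Grace–Walsh–Szegő theorem. In the second, $S_j^\circ$ is a union of two half-planes, so split $p_j$ into two factors and apply that theorem to each. In the third, apply Theorem 5 to a smaller homothetic copy of $S_j$ that lies in $S_j^\circ$ and contains the zeros of $p_j$. $\square$

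The second case classifies the preservers of multivariate polynomials that do not vanish on a product of convex sectors.

**Corollary 11.** *Let $\Gamma_0$ be an open sector with vertex $0$ and opening less than $\pi$, and let $S$ be the closure of the double sector $\Gamma_0\cup-\Gamma_0$. Let $T$ be an operator on $V_n$ of rank at least two. Then $T$ is an $(S,\Omega)$-preserver if and only if, for each $0\le k\le n$, the operator*
$$T_k:\ f(x_1,x_2)\mapsto T[f(x,-x)]\qquad\text{on }V_{(k,n-k)}$$
*satisfies the symbol condition of Theorem B(a) with $\Gamma_1=\Gamma_2=\Gamma_0$. A variable with degree bound $0$ is omitted.*

*Proof.* For $d=1$, the proof of Theorem A needs only that $\pi_n(S^\circ)$ is open and is dense in $\pi_n(S)$. So $T$ is a preserver exactly when $Tp$ is stable for every $p\in\pi_n(S^\circ)$.

These $p$ are the products $p_1(x)p_2(-x)$ with $p_1\in\pi_k(-\Gamma_0)$ and $p_2\in\pi_{n-k}(-\Gamma_0)$ for some $k$. Each $T_k$ has the same range as $T$, so Theorems A and B apply to it. $\square$

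**Example 1: a half-line preserver need not preserve real-rootedness.** Let $T=1+2\partial+4x\partial^2$. If $f$ is $(-\infty,0]$-rooted, then $g(t)=f(-t^2)$ is real-rooted. By the Hermite–Poulain theorem, so is $g-g''=(Tf)(-t^2)$. Hence $Tf$ is $(-\infty,0]$-rooted. However, $T[(x-5)^2]=x^2+2x+5$ has no real zero.

**Example 2: the factor $x^i$ in Theorem D is needed.** Define
$$T[1]=27(z+1)(z+3),\qquad T[x]=(z+1)^2,\qquad T[x^2]=(z+2)(z+3),$$
and $T[x^l]=0$ for $l\ge3$. For $s>0$, the quadratic $T[(x+s)^k]$ has positive coefficients. For $k\le1$ it vanishes at $-1$. For $k\ge2$ its value at $-5/2$ is
$$-\tfrac14s^{k-2}\Big(81s^2-9ks+\tbinom k2\Big)\le0.$$
So every $T[(x+s)^k]$ is $(-\infty,0]$-rooted. But $T[x(x+1)]=2z^2+7z+7$ has no real zero.

**Example 3: the factor $x+v$ is needed for complex operators.** Define $L$ on $V_2$ by
$$L\big((x+u)(x+v)\big)=uv-2+\mathrm i\,(u+v-3).$$
It vanishes at no elementary polynomial of the ray $[-\infty,0]$. By compactness, the same is true for a sufficiently narrow closed sector $S$ bisected by that ray.

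Put $Tf=L(f)(z+1)+\varepsilon f(0)$ with $\varepsilon>0$ small. For elementary $f$, the zero of $Tf$ is near $-1$ and so lies in $S$. Thus all the symbols in Theorem B(b) are stable, with $\Omega=\mathbb C\setminus S$.

However, $L((x+1)(x+2))=0$. For large $z>0$, the equation $T[(x+1)(x+v)](z)=0$ has a solution $v$ near $2$. So $T$ is not a preserver.
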